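# A power saving in the chromatic bound for $(P_2\cup P_3)$-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every $(P_2\cup P_3)$-free graph with clique number $k\ge2$ has chromatic number $O(k^{20/7}\log^6k)$. The best previous bound was $O(k^3\log\log k/\log k)$.

## 1. Introduction

All graphs are finite and simple. A graph is $(P_2\cup P_3)$-free if no induced subgraph is the disjoint union of an edge and a three-vertex path. Let $G$ be such a graph, with clique number $\omega(G)=k$.

Adapting a method of Wagon [5], Bharathi and Choudum [1] proved that $\chi(G)\le\binom{k+2}3$. Chen [3] recently improved this to
$$\chi(G)=O\!\left(k^3\frac{\log\log k}{\log k}\right),$$
and noted that this does not give $O(k^{3-\varepsilon})$ for any fixed $\varepsilon>0$. To our knowledge, this is the best previous upper bound. Complements of Kim's triangle-free graphs [4] show that $\chi(G)$ can be as large as $\Omega(k^2/\log k)$.

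We lower the exponent from $3$ to $20/7$.

**Theorem 1.** *There is an absolute constant $C$ such that every $(P_2\cup P_3)$-free graph $G$ with $\omega(G)=k\ge2$ satisfies*
$$\chi(G)\le Ck^{20/7}(\log k)^6.$$

We do not determine whether a quadratic bound holds.

We work in the complement. Call a graph $H$ *admissible* if the common neighbourhood of any two distinct nonadjacent vertices induces a complete multipartite graph (possibly empty or edgeless). A graph is $(P_2\cup P_3)$-free exactly when its complement is admissible, so we must cover an admissible graph by few cliques. The main step is a Ramsey-type bound.

**Theorem 2.** *Let $k$ be sufficiently large, let $\ell=4\log_2k$, and let $r$ be an integer with $1\le r\le k^{1/7}\ell^{-2}$. Every admissible graph $H$ with $\alpha(H)\le k$ and $\omega(H)\le r$ has $O(rk^{20/7}\ell^5)$ vertices.*

**Outline.** Section 2 describes the rigid complete multipartite subgraphs of $H$, which we call blocks. Section 3 gives each edge a *load*, with total load $O(r|V(H)|^2)$. Section 4 finds large independent sets in the common neighbourhood of an edge of small load. In Section 5, the bound $\alpha(H)\le k$ forces these sets to expand, which creates more load than is available. Section 6 deduces Theorem 1.

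**Credit.** The reduction in Lemma 9 follows [1, 5] and Chen [3, Lemmas 5.2, 6.1 and 6.2]. The complement of $P_2\cup P_3$ is $K_4$ with one edge subdivided. For graphs excluding this as a subgraph, Bradač, Gishboliner and Sudakov [2] count the ends of two-edge paths inside neighbourhoods, and regularise degrees by deleting vertices. We use forms of both ideas.

**Conventions.** Implied constants are absolute. We use Turán's bound: an $m$-vertex graph of average degree $d$ has an independent set of size at least $m/(d+1)$.

A *nonedge* is an ordered pair of distinct nonadjacent vertices. For a nonedge $uw$, put $N(u,w)=N(u)\cap N(w)$. For $v\in N(u,w)$, let $\mu(v;uw)$ be the size of the part of $N(u,w)$ containing $v$. A part is *nontrivial* if it has at least two vertices. If $S$ induces a complete multipartite graph, $\nu(S)$ is the sum of the squares of its part sizes.

In Sections 2–4, $H$ is admissible, has $n$ vertices, and satisfies $\omega(H)\le r$. In particular, its complete multipartite subgraphs have at most $r$ parts.

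## 2. Blocks

A *square* is an induced four-cycle. Admissibility immediately gives:

> **(S)** A vertex adjacent to three vertices of a square is adjacent to the fourth.

A *block* is a maximal vertex set inducing a complete multipartite graph with at least three nontrivial parts. A nonedge is *closed* if it lies in a block, and *open* otherwise.

**Lemma 3.**

(a) *If $B$ is a block and $z\notin B$, then $N(z)\cap B$ is a clique.*

(b) *If a nonedge $uw$ lies in the part $U$ of a block $B$, then $N(u,w)=B\setminus U$. Distinct blocks intersect in a clique.*

(c) *A nonedge $uw$ is closed if and only if $N(u,w)$ has at least two nontrivial parts.*

(d) *If $uvwv'$ is a square, then $uw$ and $vv'$ are both closed or both open. If $x$ is adjacent to all four vertices, then $\mu(x;uw)=\mu(x;vv')$.*

*Proof.* (a) Suppose $z$ is adjacent to two vertices $u,w$ of a part $U$. Then $(B\setminus U)\cup\{z\}\subseteq N(u,w)$ is complete multipartite, so $z$ is complete to some nontrivial part $X\ne U$. The set $U\cup\{z\}$ lies in the common neighbourhood of two vertices of $X$, so $z$ is complete to $U$. Thus $B\cup\{z\}$ is complete multipartite, contradicting maximality.

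(b) The first assertion follows from (a). If two blocks contain $uw$, both contain a nonedge $xx'$ of $N(u,w)$, and both equal $N(u,w)\cup N(x,x')$.

(c) One direction follows from (b). For the other, extend $\{u,w\}\cup N(u,w)$ to a block.

(d) By (b), a block containing one diagonal contains the other. A vertex in the part of $x$ in $N(u,w)$ is adjacent to $v$ and $v'$, so it lies in the part of $x$ in $N(v,v')$. The converse is symmetric. ∎

We use (a) and (b) constantly. In particular, a vertex outside a block has at most one neighbour in each of its parts, and a part of one block meets any other block in at most one vertex.

The next lemma is a weighted form of the standard second-moment bound for nearly disjoint sets.

**Lemma 4.** *Let $S$ be a vertex set with $|S|\le g$, where $g>0$.*

(a) *If subsets $U_i\subseteq S$ have size at least $\sqrt{2g}$ and pairwise share at most one vertex, then $\sum_i|U_i|\le2g$.*

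(b) *If distinct blocks $B_i$ satisfy $\nu(B_i\cap S)\ge2g$, and every part of every $B_i\cap S$ has size at most $y$, then $\sum_i\nu(B_i\cap S)\le2gy$.*

*Proof.* Suppose nonnegative functions $f_i$ on $S$, with sums $\nu_i$, satisfy
$$\sum_uf_i(u)^2\le y\nu_i,\qquad \sum_uf_i(u)f_j(u)\le\frac{\nu_i\nu_j}{2g}\quad(i\ne j).$$
Put $\Sigma=\sum_i\nu_i$. Cauchy–Schwarz gives
$$\Sigma^2\le g\sum_u\Big(\sum_if_i(u)\Big)^2\le gy\Sigma+\Sigma^2/2,$$
so $\Sigma\le2gy$.

For (a), take indicator functions and $y=1$. For (b), let $f_i(u)$ be the size of the part of $B_i\cap S$ containing $u$, and zero if $u\notin B_i$. Then $\nu_i=\nu(B_i\cap S)$. The clique $B_i\cap B_j$ meets each part at most once, so Cauchy–Schwarz gives $\sum_uf_i(u)f_j(u)\le\sqrt{\nu_i\nu_j}\le\nu_i\nu_j/(2g)$. ∎

Let $Q$ be a triangle and $S$ its common neighbourhood. A vertex $x\in S$ is a *pivot* of $Q$ if there are distinct blocks $B_1,B_2\supseteq Q\cup\{x\}$ whose parts $X_1,X_2$ containing $x$ satisfy:

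- $|X_1|,|X_2|\ge4$;
- every non-neighbour of $x$ in $S$ lies in $X_1\cup X_2$.

**Lemma 5.** *A triangle has at most $r$ pivots.*

*Proof.* We show that the pivots form a clique. Suppose $x,x'$ are distinct nonadjacent pivots, with $x'\in X_1$, say. Then $x'\notin B_2$, so $x'$ has at least three non-neighbours in $X_2\subseteq S$. Two of them lie in the same one of the two blocks witnessing that $x'$ is a pivot. That block must be $B_2$, contradicting $x'\notin B_2$. ∎

## 3. The load of an edge

For an edge $vx$, write $T=T(vx)=N(v)\cap N(x)$. When $vx$ is fixed and $uw$ is a nonedge in $T$, we write
$$a=\mu(v;uw),\qquad b=\mu(x;uw).$$
If $uw$ is closed, its block contains $v$ and $x$, and $a,b$ are the sizes of their parts. Define
$$W(vx)=\sum_{uw\text{ a nonedge in }T}\frac1{ab},\qquad F(v,x)=\sum_{v'\in N(x)\setminus N[v]}\frac1{\mu(x;vv')}.$$
Let $\tau(v,x)$ be the number of distinct sets $N(x')\cap T$ with $x'\in N(v)\setminus N[x]$. The *load* of $vx$ is
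$$K(vx)=\frac{W(vx)}r+F(v,x)+F(x,v)+\tau(v,x)+\tau(x,v).$$

**Lemma 6.** *The sum of $K(vx)$ over all ordered edges is at most $9rn^2$.*

*Proof.* A nonedge whose common neighbourhood has $p\le r$ parts contributes $p(p-1)$ to $\sum W$ and $p$ to $\sum F$. Hence $\sum W\le r^2n^2$ and $\sum F\le rn^2$. It remains to prove $\sum\tau\le3rn^2$.

For $x'\in N(v)\setminus N[x]$, let $q=q(v,x,x')$ count the vertices $x''\in N(v)\setminus N[x]$ with $N(x'')\cap T=N(x')\cap T$. Then $\tau(v,x)=\sum_{x'}1/q$. Put $\mu=\mu(v;xx')$. Considering separately $q\ge\mu$ and $q\le\mu-1$ gives
$$\frac1q\le\frac1\mu+\frac{\mu-1}{q^2}.$$
Over all $(v,x,x')$, the terms $1/\mu$ sum to at most $rn^2$.

The factor $\mu-1$ counts the vertices $v'$ for which $xvx'v'$ is a square. Given such a $v'$, let $Y$ be the part of $N(v,v')$ containing $x,x'$. By (S), every $x''\in Y\setminus\{x\}$ satisfies $N(x'')\cap T=N(v')\cap T$. Thus $q\ge|Y|-1$, and the second terms sum to at most
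$$\sum_{vv'}\ \sum_{Y\text{ a nontrivial part of }N(v,v')}\frac{|Y|(|Y|-1)}{(|Y|-1)^2}\le2rn^2.\qquad∎$$

Call a nonedge in $T(vx)$ *free* if $a=b=1$. Let $\mathcal O(v,x)$ be the set of $v'\in N(x)\setminus N[v]$ for which $N(v,v')$ has exactly one nontrivial part, and this part does not contain $x$. Denote that part by $L(v')$; it is a subset of $T$.

If $K(vx)\le K$, the following facts hold, as do their analogues with $v$ and $x$ interchanged.

**(L1)** We have $W(vx)\le rK$. In particular, there are at most $rK$ free nonedges.

**(L2)** The closed nonedges of $T$ that are not free lie in at most $2K$ blocks. Indeed, each such block contributes $(a-1)/b+(b-1)/a\ge1/2$ to $F(v,x)+F(x,v)$, and distinct blocks contribute through distinct terms.

**(L3)** We have $|\mathcal O(v,x)|+|\mathcal O(x,v)|\le K$. Each $L(v')$ meets each block in at most one vertex, by Lemma 3(c),(d). If $uw$ is an open nonedge in $T$ with $a\ge2$, then $b=1$. Moreover, each of the $a-1$ other vertices $v'$ in the part of $v$ in $N(u,w)$ belongs to $\mathcal O(v,x)$ and has $u,w\in L(v')$.

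We next show that a block with a very large part occupies almost all of $T$.

**Lemma 7.** *Suppose $K(vx)\le K$, and a block $B$ containing $v,x$ has a part $U\subseteq T(vx)$ of size $y\ge4$.*

(a) *In any other block containing $v,x$, every part contained in $T(vx)$ has size at most $1+2rK/y$.*

(b) *$|T(vx)\setminus B|=O(rK/y+rK^2/y^2)$.*

*Proof.* (a) Let $U'$ be such a part of a block $B'\ne B$. There are at least $(y-2)(|U'|-1)$ nonedges $uw$ with $u\in U\setminus B'$ and $w\in U'\setminus B$.

For one of these nonedges, let $v'\ne v$ lie in the part of $v$ in $N(u,w)$. Lemma 3(a), applied to $w$ and to $u$, gives $v'\notin B\cup B'$. So $v'$ has only one neighbour in each of $U,U'$, and therefore determines $uw$. Also $\mu(x;vv')=b$, by Lemma 3(d). Hence the sum of $(a-1)/b$ over our nonedges is at most $F(v,x)$. Symmetrically, the sum of $(b-1)/a$ is at most $F(x,v)$.

Since $(a-b)^2+(a-1)(b-1)\ge0$, we have
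$$1\le\frac1{ab}+\frac{a-1}b+\frac{b-1}a.$$
Summing gives $(y-2)(|U'|-1)\le W(vx)+F(v,x)+F(x,v)\le rK$, which proves (a).

(b) Put $c=|T\setminus B|$. There are at least $c(y-1)$ nonedges in $U\times(T\setminus B)$. At most $rK$ are free. By (L2) and (a), at most $2K\cdot2rK/y$ are closed and not free.

Over the remaining nonedges, $\sum1/(ab)\le rK$. By (L3), also $\sum ab\le2\sum(ab-1)\le2Kc$. By Cauchy–Schwarz, there are at most $K\sqrt{2rc}$ of them. Thus
$$c(y-1)\le rK+4rK^2/y+K\sqrt{2rc},$$
which implies (b). ∎

## 4. Independent sets in the common neighbourhood of an edge

**Proposition 8.** *Let $\ell\ge\max\{1,\log_2n\}$ and $\sigma\ge r$. Let $vx$ be an edge, and let $A\subseteq T(vx)$ have size $m\ge1$. Suppose that*

1. *$K(vx)\le\sigma m$;*
2. *there are at most $r\sigma^2m$ edges $zu$ in $A$ for which $x$ is a pivot of $\{v,z,u\}$.*

*Then $A$ contains an independent set of size $\Omega\big(m/(r\sigma^2\ell^8)\big)$.*

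*Proof.* Put $K=\sigma m$ and $T=T(vx)$. For $z\in A$, let $\mathcal B_z$ consist of the empty set and all blocks containing $v,x,z$. For $z\in Y\subseteq A$, write $N_Y(z)=N(z)\cap Y$ and define
$$e_Y(z)=\min_{B\in\mathcal B_z}|N_Y(z)\setminus B|,\qquad\Phi(Y)=\sum_{z\in Y}e_Y(z).$$

Start with $Y_0=A$. If $\Phi(Y_i)=0$, stop; this is Case 1. Otherwise choose a minimiser $B(z)$ for each $z\in Y_i$, and draw an arc $z\to w$ for every $w\in N_{Y_i}(z)\setminus B(z)$. Put $\Delta=12\ell\,\Phi(Y_i)/m$. Obtain $Y_{i+1}$ by deleting all vertices incident with more than $\Delta$ arcs; there are at most $m/(6\ell)$ of them. If $\Phi(Y_{i+1})\ge\Phi(Y_i)/2$, stop; this is Case 2. Otherwise continue.

Since $\Phi(A)\le m^2$, there are at most $2\ell+1\le3\ell$ deletion steps. So the final set $Y$ has at least $m/2$ vertices.

### Case 1

Choose $B(z)\in\mathcal B_z$ containing $N_Y(z)$ for every $z\in Y$. Call an edge $zu$ in $Y$ *crossing* if $B(z)\ne B(u)$. We count crossing edges in three groups.

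*Edges with an end $z$ such that $|B(z)\cap T|<2r$.* There are at most $2rm$ of these.

*Other edges with an end $z$ such that the part of $x$ in $B(z)$ has size at most three.* Fix $B=B(z)$, and let $a$ and $b\le3$ be the sizes of the parts of $v$ and $x$. For each $u\in B\cap Y$ with $B(u)\ne B$, the possible vertices $z$ lie in the clique $B\cap B(u)$. So $B$ accounts for at most $r|B\cap T|$ edges.

Let $p(B)$ be the number of nonedges in $B\cap T$. Since $|B\cap T|\ge2r$,
$$p(B)\ge\frac{|B\cap T|^2}r-|B\cap T|\ge\frac{|B\cap T|^2}{2r}\ge|B\cap T|.$$
It follows that $|B\cap T|\le p(B)/a+r(a-1)$. This is immediate for $a=1$. For $a\ge2$, the right side is at least $p(B)/a+ra/2\ge\sqrt{2rp(B)}$.

Summing over these blocks gives $\sum_B|B\cap T|\le3W(vx)+3rF(v,x)\le3rK$. So this group has at most $3r^2K$ edges.

*The remaining edges.* Here the parts of $x$ in $B(z)$ and $B(u)$ both have size at least four. Apart from at most $r\sigma^2m$ edges, $x$ is not a pivot of $\{v,z,u\}$. There is then a vertex $x'\notin B(z)\cup B(u)$ adjacent to $v,z,u$ but not to $x$.

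The set $S=N(x')\cap T$ is complete multipartite and contains $z,u$. The part of $u$ in $S\cap Y$ lies in $N_Y(z)\subseteq B(z)$, and $N(x')\cap B(z)$ is a clique. So this part is $\{u\}$. Likewise, the part of $z$ in $S\cap Y$ is $\{z\}$. Each set $S$ therefore accounts for at most $r^2$ edges, and there are at most $\tau(v,x)\le K$ such sets.

Since $\sigma\ge r$, there are at most $C_1r\sigma^2m$ crossing edges in total, for an absolute constant $C_1\ge1$.

Number the parts of each block by distinct elements of $\{1,\dots,r\}$. Let each block independently pick a uniformly random element of $\{1,\dots,r\}$. Select $z$ if $B(z)$ picks its part; if $B(z)=\varnothing$, select $z$ with probability $1/r$. Then retain each selected vertex independently with probability $q=1/(4C_1\sigma^2)$.

Only crossing edges can survive. The expected number of surviving vertices minus surviving edges is at least
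$$\frac{qm}{2r}-\frac{q^2}{r^2}C_1r\sigma^2m=\frac{qm}{4r}.$$
This gives an independent set of size $\Omega(m/(r\sigma^2))$.

### Case 2

Keep the sets $B(z)$, the arcs and the number $\Delta$ from the last step, restricted to $Y$. The out-neighbourhoods $N^+(z)=N_Y(z)\setminus B(z)$ and the in-neighbourhoods $N^-(z)$ have size at most $\Delta$. Write $e(z)=e_Y(z)$ and $d(z)=|N_Y(z)|$.

We have $e(z)\le|N^+(z)|\le\Delta$ and $\sum_ze(z)\ge m\Delta/(24\ell)$. Therefore
$$D=\{z\in Y:e(z)\ge\Delta/(48\ell)\}\quad\text{satisfies}\quad|D|\ge m/(48\ell).$$
We will bound the average of $d(z)$ on $D$.

A *path at $z$* is a triple $(u,z,w)$ with $u\in N_Y(z)$, $w\in N^+(z)$, and $uw$ a nonedge. If $uw$ is closed, its block belongs to $\mathcal B_z$ and differs from $B(z)$.

For any block $B\in\mathcal B_z$ other than $B(z)$, and any part $U$ of $B$ not containing $z$, we have
$$|U\cap Y|\le|U\cap N^+(z)|+1.\tag{1}$$
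Hence at most $\nu(B\cap N^+(z))$ paths at $z$ have both ends in $B$. Call such a block *long at $z$* if $\nu(B\cap N^+(z))\ge4\Delta$.

Let $P(z)$ count all paths at $z$. Let $Q(z)$ count those whose ends do not lie together in a block long at $z$.

**Claim A.** *If $z\in D$ and $d(z)\ge20r$, then $Q(z)=\Omega(d(z)\Delta/\ell^2)$.*

Write $d=d(z)$ and $e=e(z)$, so $0<e\le d$. We first show that
$$P(z)\ge ed/80.\tag{2}$$
If $|N_Y(z)\cap B(z)|\ge d/4$, each $w\in N^+(z)$ has at least $d/4-r\ge d/5$ non-neighbours in this set, and (2) follows.

Otherwise $|N^+(z)|>3d/4$. Let $J$ consist of the vertices of $N^+(z)$ that are nonadjacent to at most $e/20$ other vertices of $N_Y(z)$. It suffices to prove $|J|\le d/2$.

Suppose $|J|>d/2$. Then $J$ contains a nonedge $ww'$, and $N(w,w')$ contains all but at most $e/10$ vertices of $N_Y(z)$. The set $J\cap N(w,w')$ has more than $2d/5$ vertices, and its parts have size at most $d/20+1\le d/10$. Since $2d/5>d/10+r$, it has two nontrivial parts. Thus $ww'$ is closed. Its block belongs to $\mathcal B_z$ and misses at most $e/10$ vertices of $N_Y(z)$, contradicting the definition of $e$. This proves (2).

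If no block is long at $z$, then $Q(z)=P(z)$ and the claim follows. Otherwise let $U$ be a largest part among the sets $B\cap N^+(z)$ with $B$ long at $z$. Let $y=|U|$, and let $B_0$ be the corresponding block. By Lemma 4(b),
$$\sum_{B\text{ long at }z}\nu(B\cap N^+(z))\le2\Delta y.$$
Thus there are at most $y/2$ long blocks, and $P(z)\le Q(z)+2\Delta y$.

There are at least $e$ vertices $u\in N_Y(z)\setminus B_0$. Each has at most one neighbour in $U$, and each long block other than $B_0$ meets $U$ at most once. So $Q(z)\ge ey/2$. Consequently
$$P(z)\le(1+4\Delta/e)Q(z)\le(1+192\ell)Q(z).$$
Together with (2) and $e\ge\Delta/(48\ell)$, this proves Claim A.

**Claim B.** $\displaystyle\sum_{z\in Y}Q(z)=O\big(m\Delta\sigma(r^{3/2}+\sqrt{r\Delta})\big)$.

We classify the counted paths $(u,z,w)$ by the nonedge $uw$.

*Free nonedges.* There are at most $rK$ choices for $uw$, and at most $\Delta$ choices for $z\in N^-(w)$. This gives at most $rK\Delta$ paths.

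*Open nonedges that are not free.* By symmetry, consider those with $a\ge2$ and $b=1$. The vertex $z$ is a singleton part of $N(u,w)$, so there are at most $r$ choices for it. By (L1), the sum of $1/a$ over these paths is at most $r^2K$.

By (L3), each path gives $a-1$ vertices $v'\in\mathcal O(v,x)$ with $u,w\in L(v')$ and $z\in N(v,v')\setminus L(v')$. For fixed $v'$, there are at most $r$ choices for $z$ and then at most $\Delta$ for $w$. There are also at most $\Delta$ choices for $u$, because $L(v')$ meets $B(z)$ at most once. Hence $\sum a\le2\sum(a-1)\le2Kr\Delta^2$.

By Cauchy–Schwarz, there are $O(r^{3/2}K\Delta)$ such paths.

*Closed nonedges that are not free.* Let $B$ be the block of $uw$, and $Z$ its part containing $z$. The block $B$ is not long at $z$.

First consider paths with $|Z\cap N^-(w)|\ge\sqrt{2\Delta}$. For fixed $w$, Lemma 4(a) gives at most $2\Delta$ choices for $(B,z)$. By (1), there are then at most $2\sqrt\Delta$ choices for $u$. This gives at most $4m\Delta^{3/2}$ paths.

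For the other paths, fix $B$. Let $z_0$ be the middle vertex of one such path, and $Z_0$ its part. Since $\nu(B\cap N^+(z_0))<4\Delta$, inequality (1) shows that $(B\cap Y)\setminus Z_0$ has at most $2\sqrt{r\Delta}+r$ vertices and at most $8\Delta$ nonedges.

Each middle vertex outside $Z_0$ contributes at most $4\Delta$ counted paths in $B$. Each nonedge outside $Z_0$ contributes at most $\sqrt{2\Delta}$ of the present paths with middle vertex in $Z_0$. Thus $B$ contributes $O(\Delta(\sqrt{r\Delta}+r))$ paths. By (L2), there are at most $2K$ such blocks.

Adding these bounds and using $K=\sigma m$ proves Claim B.

Let $\bar d$ be the average of $d(z)$ over $D$. Since $d(z)\ge e(z)$, we have $\Delta\le48\ell\bar d$. The two claims and $|D|\ge m/(48\ell)$ give
$$\bar d\le20r+O\Big(\ell^3\sigma\big(r^{3/2}+\sqrt{r\ell\bar d}\,\big)\Big).$$
As $\sigma\ge r$, it follows that $\bar d=O(r\sigma^2\ell^7)$. Turán's bound applied to $H[D]$ completes the proof. ∎

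## 5. Proof of Theorem 2

Set
$$\sigma=k^{1/7}\ell^{-2},\qquad s=\lceil rk^{6/7}\ell^4\rceil,\qquad K=36rk,\qquad n=\lceil128\ell k^2s\rceil.$$
Suppose for a contradiction that $H$ has at least $n$ vertices, and pass to an induced subgraph with exactly $n$ vertices. For large $k$ we have $n\le k^4$, so $\log_2n\le\ell$. All $o(1)$ terms below tend to zero as $k\to\infty$, uniformly in $r\le\sigma$.

### Step 1. An expanding family of edges

Call an edge $vx$ *dominated* if some block containing $v,x$ has a part of size at least $s/100$ inside $T(vx)$.

By Turán's bound, $H$ has at least $n^2/(2k)$ ordered edges. By Lemma 6, at least $n^2/(4k)$ of them have load at most $K$. Classify these edges by whether they are dominated, and by the dyadic range of $|T(vx)|$, treating zero separately. There are at most $4\ell$ classes.

Let $\Gamma$ be the graph formed by a largest class. It has at least $n^2/(16k\ell)$ ordered edges. Write $\Gamma(v)$ for the neighbourhood of $v$ in $\Gamma$. Adjacency, independence and $N(\cdot)$ still refer to $H$.

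As long as there are a vertex $v$ and an independent set $I\subseteq\Gamma(v)$ with $|N(I)\cap\Gamma(v)|<s|I|$, delete from $\Gamma$ all edges from $v$ to $I\cup N(I)$. For fixed $v$, the sets $I$ used are disjoint and have an independent union. Their total size is therefore at most $k$. So at most $2nk(s+1)\le n^2/(32k\ell)$ ordered edges are deleted.

The remaining graph $\Gamma$ has $E\ge n^2/(32k\ell)$ ordered edges, and
$$|N(I)\cap\Gamma(v)|\ge s|I|\quad\text{for every $v$ and every independent }I\subseteq\Gamma(v).\tag{3}$$
In particular, $|T(vx)|\ge s$ for every edge of $\Gamma$. Thus there is $t>s/2$ such that $t\le|T(vx)|<2t$ for all these edges.

### Step 2. No edge of $\Gamma$ is dominated

Otherwise all its edges are dominated. Take $vx\in E(\Gamma)$, with a witnessing block $B$ and a part $U\subseteq T(vx)$ of size $y\ge s/100$. Let $V,X$ be the parts of $v,x$ in $B$. By symmetry, assume $|V|\le|X|$. From (L1),
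$$\frac{y(y-1)}{|X|^2}\le W(vx)\le rK,$$
so $|X|=\Omega(k^{5/14})$.

Let $w\in\Gamma(v)\cap B$. The set $T(vw)$ contains $U$ or $X$, and the edge $vw$ is dominated. If its witnessing block differed from $B$, Lemma 7(a) would bound $|U|$ or $|X|$ by $1+200rK/s=O(k^{2/7})$, which is impossible for large $k$. So its witnessing block is $B$, and Lemma 7(b) gives
$$|T(vw)\setminus B|=O(rk^{2/7}).$$

Let $I$ be a largest part of $\Gamma(v)\cap B$. It is nonempty, since $x\in\Gamma(v)\cap B$. The set $I$ has at most $r|I|$ neighbours in $\Gamma(v)\cap B$, and $O(rk^{2/7})|I|$ neighbours in $\Gamma(v)\setminus B$. This contradicts (3).

### Step 3. Colouring most flags

A *flag* is an ordered triple $(v,x,u)$ with $vx\in E(\Gamma)$ and $u\in T(vx)$. The number $M$ of flags is at least $Et$, so
$$n^2\le32k\ell M/t.\tag{4}$$

We claim that at least $0.9M$ flags can be coloured with
$$h=O(r\sigma^2\ell^8)=O(rk^{2/7}\ell^4)$$
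colours so that, for each ordered edge $vu$ of $H$, the vertices $x$ for which $(v,x,u)$ has a given colour form an independent set.

Suppose more than $M/10$ flags are still uncoloured. For each ordered edge $vu$ of $H$, let
$$A(v,u)=\{x:(v,x,u)\text{ is an uncoloured flag}\}\subseteq T(vu).$$
We apply Proposition 8 to the edge $vu$ and the set $A(v,u)$ whenever its hypotheses hold.

By Lemma 6, the sets failing the first hypothesis have total size at most $9rn^2/\sigma$. This is $O(M/\ell)$, by (4) and $\sigma s\ge rk\ell^2$.

For the second hypothesis, note that if $xz$ is an edge in $A(v,u)$, then $(v,x,z)$ is a flag. By Lemma 5, at most $r$ vertices $u$ are pivots of $\{v,x,z\}$. So the sets failing the second hypothesis have total size at most $rM/(r\sigma^2)=o(M)$.

The sets satisfying both hypotheses therefore have total size at least $M/20$. Proposition 8 lets us give one new colour to $\Omega(M/(r\sigma^2\ell^8))$ flags. Repeating proves the claim.

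### Step 4. Extending the coloured flags

Fix an ordered edge $vu$ and a colour, and let $I\subseteq\Gamma(v)$ be the corresponding independent set. By (3) and Hall's theorem, we can choose pairwise disjoint $s$-element sets
$$\Pi(v,x,u)\subseteq\Gamma(v)\cap N(x),\qquad x\in I.$$

Consider all quadruples $(v,x,u,w)$ with $(v,x,u)$ coloured and $w\in\Pi(v,x,u)$. There are at least $0.9Ms$ of them. Each has $u,w\in T(vx)$, and
$$\text{each triple $(v,u,w)$ occurs in at most $h$ quadruples.}\tag{5}$$
When $uw$ is a nonedge, write $a=\mu(v;uw)$ as before. Put $a_0=ts/(100rK)$. We discard five types of quadruple.

**(i) $w=u$, or $w$ is adjacent to $u$.** In the first case $vu\in E(\Gamma)$, and in the second $(v,w,u)$ is a flag. By (5), there are at most $h(E+M)=o(Ms)$ such quadruples.

**(ii) $uw$ is a nonedge and $a=1$.** There are at most $rn^2$ such triples $(v,u,w)$, and hence at most $hrn^2$ quadruples.

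**(iii) $uw$ is a nonedge in a block $B$, with $a\ge2$ and $\nu(B\cap T(vx))<4t$.** For a block $B$ and a nontrivial part $V$, let $p(B,V)$ count the nonedges that lie in $B\setminus(V\cup X)$ for some part $X\ne V$ with $\nu(B\setminus(V\cup X))<4t$.

If there is at most one such part $X$, then $p(B,V)\le4t$. If there are at least two, then $\nu(B\setminus V)<8t$. Thus always $p(B,V)\le8t$.

Each nonedge belongs to at most one block, so
$$\sum_{B,V}p(B,V)\le rn^2,\qquad\sum_{B,V}|V|^2\le2n^2.$$
By Cauchy–Schwarz, the number of relevant triples $(v,u,w)$ is at most
$$\sum_{B,V}|V|\,p(B,V)\le\sqrt{2n^2\cdot8t\cdot rn^2}=4\sqrt{rt}\,n^2.$$
Since $t\ge r$, types (ii) and (iii) together contain at most $5h\sqrt{rt}\,n^2$ quadruples. By (4) and $t>s/2$,
$$\frac{5h\sqrt{rt}\,n^2}{Ms}=O\!\left(\frac{h\sqrt r\,k\ell}{s^{3/2}}\right)=O\!\left(\frac{r^{3/2}k^{9/7}\ell^5}{r^{3/2}k^{9/7}\ell^6}\right)=o(1).$$
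This estimate determines the exponent $20/7$.

**(iv) $uw$ is a nonedge in a block $B$ with $\nu(B\cap T(vx))\ge4t$.** The edge $vx$ is not dominated. Lemma 4(b), with $g=2t$ and $y=s/100$, gives at most $0.04ts$ such nonedges for each $vx$. So there are at most $0.04Ms$ quadruples of this type.

**(v) $uw$ is an open nonedge and $2\le a\le a_0$.** Here $b=1$. By (L1), there are at most $a_0rK=ts/100$ such nonedges for each $vx$. So there are at most $0.01Ms$ quadruples of this type.

For large $k$, at least $0.8Ms$ quadruples remain. In each of them, $uw$ is open, $a\ge2$, and $a>a_0$.

### Step 5. The contradiction

Call a flag *good* if it extends to a remaining quadruple. At least $0.8M$ flags are good. The map $(v,x,u)\mapsto(x,v,u)$ is an involution on flags, so at least $0.6M$ flags are good together with their images. Hence some edge $vx$ of $\Gamma$ has at least $0.6t$ vertices $u$ for which both $(v,x,u)$ and $(x,v,u)$ are good.

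By (L3), each such $u$ lies in $L(v')$ for at least $a_0/2$ vertices $v'\in\mathcal O(v,x)$. It also lies in $L(x')$ for at least $a_0/2$ vertices $x'\in\mathcal O(x,v)$.

On the other hand, $|L(v')\cap L(x')|\le1$ for every such pair $(v',x')$. Indeed, two vertices in the intersection would form a nonedge whose common neighbourhood has $v,v'$ in one part and $x,x'$ in another. This nonedge would be closed, contrary to (L3).

Counting triples $(u,v',x')$ gives $0.6t(a_0/2)^2\le K^2$. Therefore
$$s^5=O(t^3s^2)=O(r^2K^4)=O(r^6k^4)=O(r^5k^{29/7}),$$
using $r\le k^{1/7}$. But $s^5\ge r^5k^{30/7}$, a contradiction for large $k$.

Thus $H$ has fewer than $n=O(rk^{20/7}\ell^5)$ vertices. ∎

## 6. Proof of Theorem 1

We first reduce to a graph with $O(k^3\log k)$ vertices. The argument is essentially Chen's [3], and we include it for completeness.

**Lemma 9.** *If $H$ is admissible and $\alpha(H)=k\ge8$, then all but $O(k^3\log k)$ vertices of $H$ can be covered by $O(k^{8/3})$ cliques.*

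*Proof.* Fix a maximum independent set $\{v_1,\dots,v_k\}$. Every other vertex has a neighbour in it. The vertices whose only neighbour in it is $v_i$ form a clique together with $v_i$, since otherwise there would be a larger independent set. Use these $k$ cliques.

Put each remaining vertex in the *cell* $C_{ij}$, where $i<j$ are the indices of its first two neighbours. Each cell is complete multipartite, with parts of size at most $k$. The cells with a fixed $j$ form a *column*.

For $i'\ne i$, a vertex of $C_{i'j}$ is adjacent to $v_j$ but not to $v_i$. By (S), it has at most one neighbour in each part of $C_{ij}$.

We claim that, for each integer $1\le b\le k^{1/3}$, fewer than $b$ cells in a column have $b$ parts of size greater than $4k/b$. Suppose otherwise. Take $b$ such cells and trim each to $b$ parts of size $q=\lfloor4k/b\rfloor+1\ge b^2$.

Any two trimmed cells $X,Y$ have at most $3bq$ edges between them. This is clear if every vertex of $Y$ has at most two neighbours in $X$. Otherwise choose $y\in Y$ whose set $S$ of neighbours in $X$ satisfies $3\le|S|\le b$, and count as follows.

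- The part of $y$ sends at most $|X|=bq$ edges to $X$.
- At most $b^2$ vertices of $Y$ have a neighbour in $S$. They send at most $b^3\le bq$ edges to $X$.
- Every other $y'\in Y$ has at most one neighbour in $X$. If it had two, say $p,p'$, choose $c\in S$ in the part of neither. Then $yy'pc$ is a square, and $p'$ is adjacent to exactly three of its vertices, contradicting (S).

Now choose one part uniformly and independently from each trimmed cell. The union has $bq$ vertices, and its expected number of edges is at most $\binom b2\cdot3q/b<3bq/2$. Turán's bound gives an independent set of size at least $bq/4>k$. This contradiction proves the claim.

Let $\beta$ be the largest power of two not exceeding $k^{1/3}$, and apply the claim for $b=1,2,4,\dots,\beta$. Each column has fewer than $2\beta$ exceptional cells. A complete multipartite graph with parts of size at most $p$ can be covered by at most $p$ cliques. So all exceptional cells together need $O(k^{7/3})$ cliques.

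In every other cell, order the parts by decreasing size. The parts of rank at least $\beta$ can be covered by at most $4k/\beta$ cliques. Over all cells, this uses $O(k^{8/3})$ cliques.

For each power of two $b<\beta$, the parts of ranks $b,\dots,2b-1$ contain at most $4k$ vertices. So each cell has $O(k\log k)$ uncovered vertices, as required. ∎

*Proof of Theorem 1.* By the cubic bound of [1], we may assume that $k$ is large. Let $H=\overline G$, so that $H$ is admissible and $\alpha(H)=k$. By Lemma 9, after using $O(k^{8/3})$ cliques, we are left with $O(k^3\ell)$ vertices, where $\ell=4\log_2k$.

Let $\rho$ be the largest power of two not exceeding $k^{1/7}\ell^{-2}$. Greedily remove cliques of size $\rho$ until none remains. This uses $O(k^3\ell/\rho)=O(k^{20/7}\ell^3)$ cliques.

Then, for $r=\rho,\rho/2,\dots,2$ in turn, remove cliques of size $r/2$ until none remains. At the start of stage $r$, the remaining graph has clique number less than $r$. By Theorem 2, it has $O(rk^{20/7}\ell^5)$ vertices, so the stage uses $O(k^{20/7}\ell^5)$ cliques.

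There are $O(\ell)$ stages, and the last leaves no vertices. We have covered $H$ by $O(k^{20/7}\ell^6)$ cliques, each of which is an independent set of $G$. ∎
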